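\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\title{On the Antieau--Mathew--Nikolaus perfectness theorem for $\THH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

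\begin{document}
\maketitle

\begin{abstract}
\noindent
Antieau, Mathew, and Nikolaus showed that, for $k$ a perfect field of
characteristic $p>0$, dualizable $\THH(k)$-modules with circle action are
perfect. We prove this by a short induction on the rank of the homotopy groups
over $k[\sigma]$. We also give a direct proof of their generalization to compact
Lie groups, with no hypothesis on Krull dimension.

\paragraph{Mathematics Subject Classification 2020.} 16E40, 19D55, 55P43.
\end{abstract}

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$. The topological Hochschild
homology of a $k$-linear dg category $\Cscr$ is a $\THH(k)$-module in the
$\infty$-category $\Sp^{BS^1}$ of spectra with circle action. Its Tate
construction $\TP(\Cscr)=\THH(\Cscr)^{tS^1}$, studied by Hesselholt \cite{Hes},
serves as a noncommutative form of crystalline cohomology (see \cite{BMS}).
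Blumberg and Mandell \cite{BM} established the finiteness and K\"unneth
properties that this analogy predicts.

\begin{theorem}[Blumberg--Mandell]\label{thm:BM}
For smooth and proper dg categories $\Cscr$ and $\Dscr$ over $k$, the
$\TP(k)$-module $\TP(\Cscr)$ is compact, and
$\TP(\Cscr)\otimes_{\TP(k)}\TP(\Dscr)\to\TP(\Cscr\otimes_k\Dscr)$ is an
equivalence.
\end{theorem}

Antieau, Mathew, and Nikolaus \cite[Theorem 1.3]{AMN} found a stronger statement
which holds before one takes the Tate construction. As in their paper, call an
object of a stable symmetric monoidal $\infty$-category \emph{perfect} if it can
be obtained from the unit by finitely many shifts, cofibers, and retracts.

\begin{theorem}[Antieau--Mathew--Nikolaus]\label{thm:AMN}
All dualizable objects of $\Mod_{\THH(k)}(\Sp^{BS^1})$ are perfect. This applies
to $\THH(\Cscr)$ whenever $\Cscr$ is smooth and proper over $k$.
\end{theorem}

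Their proof passes to the ring $A=\THH(k)^{hS^1}$. The unipotence theorem of
Mathew, Naumann, and Noel \cite[Theorem 7.35]{MNN} turns equivariant modules into
complete $A$-modules. A study of derived completion shows that dualizable
complete modules have finitely generated homotopy groups, and the regularity of
$\pi_*A\cong W(k)[x,\sigma]/(x\sigma-p)$ then provides finite resolutions. (A
second argument in \cite{AMN}, by reduction modulo $p$, gives
Theorem~\ref{thm:BM} but not Theorem~\ref{thm:AMN}.)

The purpose of this note is to prove Theorem~\ref{thm:AMN} without these three
steps. The only thing we need to know about $\THH(k)$ is B\"okstedt's isomorphism
$\pi_*\THH(k)\cong k[\sigma]$. Given a dualizable module $M$, a Postnikov
truncation removes the torsion from $\pi_*M$. If anything is left, then some
nonzero class lifts to the homotopy fixed points, and coning off this class
lowers the rank of $\pi_*M$ by one. The complete argument is in
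Section~\ref{sec:circle}.

In Section~\ref{sec:THH} we deduce the full statement of
\cite[Theorem 3.2]{AMN}, including the comparison with complete $A$-modules, and
the K\"unneth formulas. Section~\ref{sec:Lie}, which is not needed for any of
this, gives a direct proof of the following general criterion. It is
\cite[Theorem 2.15]{AMN} with the assumption of finite Krull dimension removed.

\begin{theorem}\label{thm:general}
Let a compact connected Lie group $G$ act on an $\mathbb{E}_\infty$-ring $R$.
Assume that $\pi_*R$ is regular noetherian and vanishes in odd degrees, and that
the $\pi_0R$-algebra $\H^*(BG;\pi_0R)$ is polynomial on generators of even
degree. Then all dualizable objects of $\Mod_R(\Sp^{BG})$ are perfect.
\end{theorem}

Several ingredients come from earlier work. Lemma~\ref{lem:even} and
Construction~\ref{con:euler} are standard; similar freeness arguments appear in
\cite[Section 7]{MNN} and \cite[Section 3]{Mat}. Proposition~\ref{prop:fixed} is
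a case of the derived Nakayama lemma, and we use it the way one uses a fixed
vector in the theorems of Engel and Kolchin. That $Hk$ is equivariantly perfect
over $\THH(k)$ is used in both \cite{BM} and \cite{AMN}, and a footnote in
\cite[Section 3]{AMN} points out that Postnikov towers settle the analogous
question over $Hk$. We have not found the induction on rank in the literature.
The sources for Section~\ref{sec:Lie} are given there.

\section{Modules with a circle action}\label{sec:circle}

In this section, we prove perfectness for any ring with circle action whose
homotopy ring is $k[\sigma]$ (Theorem~\ref{thm:rank}).

We first fix some language, allowing any compact connected Lie group $G$ for
later use. Let $R\in\CAlg(\Sp^{BG})$. A \emph{module} is an object $M$ of
$\Mod_R(\Sp^{BG})$, so maps of modules are equivariant. We write $\pi_*M$ for the
homotopy groups of the underlying spectrum and call $M$ \emph{even} if these
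vanish in odd degrees. If $M$ is dualizable, then its underlying $R$-module is
dualizable and hence perfect in $\Mod_R$. When $\pi_*R$ is noetherian, it follows
that $\pi_*M$ is finitely generated over $\pi_*R$. This is the only consequence
of dualizability that we use.

\begin{definition}
A class in $\pi_iM$ \emph{lifts} if it comes from $\pi_i(M^{hG})$, or
equivalently if it is the image of $1$ under a map of modules $\Sigma^iR\to M$.
A module is \emph{finite free} if it is equivalent to a finite sum of shifts of
$R$.
\end{definition}

If $\pi_*M$ has a finite homogeneous basis over $\pi_*R$ whose elements lift,
then the lifts define an equivalence $\bigoplus_a\Sigma^{i_a}R\to M$, so $M$ is
finite free.

\begin{lemma}\label{lem:even}
Let $M$ be even, and suppose that $\H^{\mathrm{odd}}(BG;\pi_iM)=0$ for all $i$,
as is automatic when $G$ is a torus. Then every class in $\pi_*M$ lifts.
\end{lemma}

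\begin{proof}
For $i$ even, the obstructions to lifting a class in $\pi_iM$ lie in the groups
$\H^{s+1}(BG;\pi_{i+s}M)$. These vanish, since one of $s+1$ and $i+s$ is odd.
\end{proof}

For the rest of the section, $G=S^1$ and $R$ is even.

\begin{construction}\label{con:euler}
The projection $S^1\to\ast$ induces a map of modules $R\to F(S^1_+,R)$. On
underlying $R$-modules it is the inclusion $R\to R\oplus\Sigma^{-1}R$. Its fiber
therefore has homotopy groups free on one class of degree $-2$, and so is
equivalent to $\Sigma^{-2}R$ by Lemma~\ref{lem:even}. Tensoring with a module $M$
gives a natural cofiber sequence
\begin{equation}\label{eq:euler}
\Sigma^{-2}M\xrightarrow{\ x\ }M\longrightarrow F(S^1_+,M)
\end{equation}
in which $x$ is null on underlying spectra. The third term is coinduced, so on
homotopy fixed points we get a cofiber sequence
\begin{equation}\label{eq:gysin}
\Sigma^{-2}M^{hS^1}\xrightarrow{\ x\ }M^{hS^1}\longrightarrow M.
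\end{equation}
\end{construction}

\begin{proposition}\label{prop:fixed}
If $M\neq0$, then some nonzero class in $\pi_*M$ lifts.
\end{proposition}

\begin{proof}
The tower $\cdots\xrightarrow{x}\Sigma^{-2}M\xrightarrow{x}M$ has limit zero,
because its maps vanish on homotopy groups. Hence the tower
$\cdots\xrightarrow{x}\Sigma^{-2}M^{hS^1}\xrightarrow{x}M^{hS^1}$ also has limit
zero. If no nonzero class lifts, then by \eqref{eq:gysin} the maps in the second
tower are surjective on homotopy groups. By the Milnor sequence, the homotopy
groups of the limit then surject onto $\pi_*(M^{hS^1})$. Thus $M^{hS^1}=0$, and
$M=0$ by \eqref{eq:gysin}.
\end{proof}

\begin{theorem}\label{thm:rank}
Let $R\in\CAlg(\Sp^{BS^1})$ have $\pi_*R\cong k[\sigma]$, with $k$ any field and
$|\sigma|=2$. Then every module $M$ such that $\pi_*M$ is finitely generated over
$k[\sigma]$ is perfect.
\end{theorem}

\begin{proof}
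Since $R$ is connective, the Postnikov truncations of a module are again modules.
We argue by induction on the rank $r$ of $\pi_*M$ over $k[\sigma]$.

If $r=0$, then $\pi_*M$ is finite-dimensional over $k$. Using the Postnikov tower
and shifting, we may assume that it is concentrated in degree zero. By
Lemma~\ref{lem:even}, a $k$-basis of $\pi_0M$ lifts to a map $R^{\oplus d}\to M$.
The fiber has homotopy groups $(\sigma k[\sigma])^{\oplus d}$, so it is finite
free by the same lemma. Hence $M$ is perfect.

Let $r>0$. The torsion submodule of $\pi_*M$ is finite-dimensional, so for $n$
large the homotopy groups of $N=\tau_{\geq n}M$ are torsion-free of rank $r$. The
module $\tau_{<n}M$ has rank zero, so it is enough to show that $N$ is perfect.
Proposition~\ref{prop:fixed} gives a map $\Sigma^iR\to N$ which is nonzero on
homotopy groups. It is then injective on homotopy groups, as $\pi_*N$ is
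torsion-free. Its cofiber has rank $r-1$ and is perfect by induction. Hence $N$
is perfect.
\end{proof}

\section{Consequences for $\THH$}\label{sec:THH}

In this section, we specialize to $\THH(k)$, where $k$ is again perfect of
characteristic $p>0$, and obtain Theorems~\ref{thm:BM} and~\ref{thm:AMN}. The
input is the following computation; see \cite[Section 5]{HM}.

\begin{theorem}[B\"okstedt]\label{thm:bok}
The graded ring $\pi_*\THH(k)$ is polynomial over $k$ on one generator $\sigma$
of degree $2$.
\end{theorem}

We will also use a formal observation from the introduction of \cite{AMN}. Let
$\Phi\colon\Mod_R(\Sp^{BS^1})\to\Sp$ be exact and lax symmetric monoidal, and let
$P$ be perfect. Then $\Phi(P)$ is a perfect $\Phi(R)$-module, and
\begin{equation}\label{eq:lax}
\Phi(M)\otimes_{\Phi(R)}\Phi(P)\longrightarrow\Phi(M\otimes_RP)
\end{equation}
is an equivalence for all $M$. Indeed, both assertions hold for $P=R$ and pass to
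shifts, cofibers, and retracts.

Put $A=\THH(k)^{hS^1}$. Construction~\ref{con:euler} gives a class
$x\in\pi_{-2}A$. By \eqref{eq:gysin} it generates the kernel of
$\pi_*A\to\pi_*\THH(k)$, as does the class called $x$ in \cite{AMN}.

\begin{theorem}[{\cite[Theorem 3.2]{AMN}}]\label{thm:main}
Every dualizable object of $\Mod_{\THH(k)}(\Sp^{BS^1})$ is perfect. Homotopy
fixed points identify this symmetric monoidal $\infty$-category with that of
$x$-complete $A$-modules.
\end{theorem}

\begin{proof}
The first assertion follows from Theorems~\ref{thm:rank} and~\ref{thm:bok}.

For the second, write $R=\THH(k)$. The functor $\Phi=(-)^{hS^1}$ to $\Mod_A$ has
the symmetric monoidal left adjoint $L=-\otimes_AR$. On underlying spectra, the
counit $M^{hS^1}\otimes_AR\to M$ is the map \eqref{eq:lax} for $P=F(S^1_+,R)$,
which is perfect by \eqref{eq:euler}. So the counit is an equivalence, and $L$ is
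a symmetric monoidal localization. By \eqref{eq:gysin}, the underlying spectrum
of $LN$ is $N\otimes_AA/x$. Thus $L$ is Bousfield localization at $A/x$, which is
$x$-completion.
\end{proof}

To pass to dg categories, we use two standard facts, exactly as \cite{AMN} does.
First, $\THH$ is a symmetric monoidal functor from $k$-linear dg categories, up to
Morita equivalence, to $\Mod_{\THH(k)}(\Sp^{BS^1})$; see \cite[Section 6]{BGT2}
and \cite[Theorem 14.1]{BM}. Second, smooth and proper dg categories are
dualizable; see \cite{Toen} and \cite[Theorem 3.7]{BGT}.

\begin{corollary}[{\cite[Theorems 1.3 and 3.3]{AMN}}]
Let $\Cscr$ be a smooth and proper dg category over $k$. Then $\THH(\Cscr)$ is
perfect in $\Mod_{\THH(k)}(\Sp^{BS^1})$. Let $\Phi$ be $(-)^{hH}$ or $(-)^{tH}$
for a closed subgroup $H\subseteq S^1$. Then $\Phi\THH(\Cscr)$ is perfect over
$\Phi\THH(k)$, and for every dg category $\Dscr$ over $k$ the map
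\[
\Phi\THH(\Cscr)\otimes_{\Phi\THH(k)}\Phi\THH(\Dscr)\longrightarrow
\Phi\THH(\Cscr\otimes_k\Dscr)
\]
is an equivalence.
\end{corollary}

\begin{proof}
By the two facts above, $\THH(\Cscr)$ is dualizable, so it is perfect by
Theorem~\ref{thm:main}. The functor $\Phi$ is exact and lax symmetric monoidal
\cite[Sections I.3 and I.4]{NS}, so the observation preceding \eqref{eq:lax}
applies with $P=\THH(\Cscr)$ and $M=\THH(\Dscr)$.
\end{proof}

\section{A criterion for compact Lie groups}\label{sec:Lie}

We finish by proving Theorem~\ref{thm:general}. Here syzygies take the place of
truncations. For a torus of rank $r$, we show that after $r$ steps of a free
resolution every class lifts. The regularity of $\pi_*R$ then applies directly,
so we need neither unipotence nor the regularity of $\pi_*(R^{hG})$.

The resolution is supplied by Venkov's finite generation argument \cite{Ven},
versions of which are used in \cite{BM} and \cite{PW}.

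\begin{lemma}\label{lem:venkov}
Let $T$ be a torus and let $R\in\CAlg(\Sp^{BT})$ be even with $\pi_*R$
noetherian. If $\pi_*M$ is finitely generated over $\pi_*R$, then there is a map
$P\to M$ with $P$ finite free such that $\pi_*(P^{hT})\to\pi_*(M^{hT})$ is
surjective.
\end{lemma}

\begin{proof}
The homotopy fixed point spectral sequence of $R$ degenerates by evenness, with
$\E_2=\E_\infty$ the noetherian ring $B=(\pi_*R)[t_1,\dots,t_r]$, where
$r=\dim T$. That of $M$ is thus a spectral sequence of $B$-modules, and its
$\E_2$-term $(\pi_*M)[t_1,\dots,t_r]$ is finitely generated. The ascending chain
of submodules of boundaries stabilizes, so $d_n=0$ for $n\gg0$. A conditionally
convergent half-plane spectral sequence with this property converges strongly
\cite[Theorem 7.1]{Boa}. So $\pi_*(M^{hT})$ is, in each degree, complete and
separated for a filtration with associated graded $\E_\infty(M)$, and likewise
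for $R$.

As a subquotient of the $\E_2$-term, $\E_\infty(M)$ has finitely many
bihomogeneous generators over $B$. By successive approximation, representatives
of these generate $\pi_*(M^{hT})$ over $\pi_*(R^{hT})$. They define the map
$P\to M$.
\end{proof}

The next proof uses a link between syzygies and restriction to subtori which, for
ordinary equivariant cohomology, appears in work of Allday, Franz, and Puppe
\cite{AFP}. Its last step is the usual argument by projective dimension, as in
\cite[Proposition 2.13]{AMN}.

\begin{proposition}\label{prop:torus}
Let $T=(S^1)^r$ and let $R\in\CAlg(\Sp^{BT})$ be even with $\pi_*R$ regular
noetherian. If $\pi_*M$ is finitely generated over $\pi_*R$, then $M$ is perfect.
\end{proposition}

\begin{proof}
For $0\leq j\leq r$, let $T_j\subseteq T$ be the product of the first $j$
factors, and write $\pi^j_*N=\pi_*(N^{hT_j})$. For $j\geq1$, the construction of
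\eqref{eq:euler} works verbatim with $T$ acting on $S^1$ through the $j$th
projection. As a $T_j$-space this circle is $T_j/T_{j-1}$, so taking homotopy
$T_j$-fixed points gives a natural long exact sequence
\[
\cdots\to\pi^j_*N\longrightarrow\pi^{j-1}_*N\longrightarrow\pi^j_{*+1}N
\xrightarrow{\ x_j\ }\pi^j_{*-1}N\to\cdots.
\]
Say that $N$ is \emph{$j$-good} if $\pi^j_*N\to\pi^{j-1}_*N$ is surjective, or
equivalently if $x_j$ is injective on $\pi^j_*N$. Each $R^{hT_j}$ is even, so $R$
is $j$-good for every $j$. Hence so is every finite free module.

Put $M_0=M$, and use Lemma~\ref{lem:venkov} repeatedly to choose fiber sequences
$M_{n+1}\to P_n\to M_n$ with $P_n$ finite free and $\pi^r_*P_n\to\pi^r_*M_n$
surjective. Each $\pi_*M_n$ is finitely generated because $\pi_*R$ is noetherian.

We claim that $M_n$ is $j$-good for all $j>r-n$ in the range $1\leq j\leq r$.
This is vacuous for $n=0$. Assume it for $n$, and let $j\geq\max(r-n,0)$. Then
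$\pi^r_*M_n\to\pi^j_*M_n$ is surjective. Hence so is $\pi^j_*P_n\to\pi^j_*M_n$,
and the sequence
\begin{equation}\label{eq:syz}
0\to\pi^j_*M_{n+1}\to\pi^j_*P_n\to\pi^j_*M_n\to0
\end{equation}
is exact. If $j\geq1$, then $x_j$ is injective on the middle term and therefore
on the left term. This proves the claim for $n+1$.

For $n\geq r$, it follows that every class in $\pi_*M_n$ lifts and that
\eqref{eq:syz} is exact for $j=0$. Thus these $\pi_*M_n$ are successive syzygies
of $\pi_*M_r$ over $\pi_*R$, and by regularity one of them is
projective.\footnote{No bound on the Krull dimension is needed. The loci where the
successive syzygies are locally free form an increasing sequence of open subsets
of the quasi-compact space $\operatorname{Spec}\pi_*R$, and they cover it because
regular local rings have finite global dimension.} For this $n$ and $j=0$, the
sequence \eqref{eq:syz} splits, and the degree zero component of a splitting is a
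graded splitting. So $\pi_*(M_n\oplus M_{n+1})\cong\pi_*P_n$ has a finite
homogeneous basis. All its classes lift, so $M_n\oplus M_{n+1}$ is finite free.
Hence $M_n$ is perfect, and then so are $M_{n-1},\dots,M_0$.
\end{proof}

It remains to reduce to a maximal torus. This is the splitting principle; compare
\cite[Section 7]{MNN}, \cite[Section 5]{Gre}, and \cite[Section 6]{PW}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The space $BG$ has finite type and the groups $\H^s(BG;\pi_0R)$ are free over
$\pi_0R$. So $\H^*(BG;V)\cong\H^*(BG;\pi_0R)\otimes_{\pi_0R}V$ for every
$\pi_0R$-module $V$, and Lemma~\ref{lem:even} applies to all even modules.

Let $T\subseteq G$ be a maximal torus and put $Q=F(G/T_+,R)$. The flag manifold
$G/T$ is a finite CW complex with only even cells, so $\pi_*Q$ is free over
$\pi_*R$, with one generator of degree $-2i$ for each $2i$-cell. By
Lemma~\ref{lem:even}, $Q$ is finite free, and the $0$-cell gives a summand $R$.

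Now let $M$ be dualizable. Its restriction to $T$ is perfect by
Proposition~\ref{prop:torus}. Coinduction from $T$ to $G$ is exact and takes the
unit to $Q$, so it preserves perfect objects. Hence
$F(G/T_+,M)\simeq Q\otimes_RM$ is perfect, and so is its summand $M$.
\end{proof}

\end{document}
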